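\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{A short proof of the Guo--Rein theorem\\ on isotropic steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Rein showed that the energy of the gravitational Vlasov-Poisson
system has minimizers under a mass-Casimir constraint, and that these are
nonlinearly stable against perturbations without symmetry. We give a
short, self-contained proof under the same assumptions. A minimizing
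sequence is cut once, along the set where its potential is at most twice
as deep as that of its weak limit. Dominated convergence and lower
semicontinuity then show that every nonzero weak limit is a minimizer.
No tightness estimate is needed, and the same argument covers the
critical case of the Plummer sphere.
\end{abstract}

\section{Introduction}

A model of a galaxy in equilibrium is useful only if it survives small
disturbances. In Newtonian, collisionless stellar dynamics such a model is
a time-independent solution of the Vlasov-Poisson system
\[
\partial_t f + v\cdot\nabla_x f-\nabla_x U\cdot\nabla_v f=0,
\]
\[
U(t,x)=-\int\frac{\rho(t,y)}{|x-y|}\,dy,\qquad
\rho(t,x)=\int f(t,x,v)\,dv ,
\]
for the phase space density $f\ge0$, where $x,v\in\R^3$. The isotropic
steady states are those for which $f$ is a function of the particle energy
$E=\frac12|v|^2+U(x)$. The standard examples are the polytropes
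$f=c\,(E_0-E)_+^k$, and $k=7/2$ gives the Plummer sphere.

In \cite{GR} {\sc Y.~Guo} and {\sc G.~Rein} obtained a class of stable
isotropic states, containing polytropes of all exponents $0<k\le7/2$, by
minimizing the energy with $\iint Q(f)$ prescribed. Their result rests on
the compactness of minimizing sequences up to symmetries. For $k<7/2$ they
prove this by dividing space into a ball, a shell and an exterior region,
estimating the interactions between the three parts, and combining the
resulting tightness with local compactness of the gravitational fields.
For $k=7/2$ the a-priori bounds no longer give local compactness. There
they use in addition symmetric rearrangement, the compactness theorem for
symmetric sequences from \cite{G}, and a truncation of $f$.

We replace these steps by one observation. Let $(f_i)$ be a minimizing
sequence with weak limit $f_0\ne0$. Along a subsequence the potentials
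$U_i$ converge to $U_0$ almost everywhere. We remove from $f_i$ the part
$g_i$ which lies over the set
\[
A_i=\{x\in\R^3 \mid |U_i(x)|\le 2|U_0(x)|\}.
\]
If the energy is written as $\cH=K-W$, with $K$ the kinetic and $-W$ the
potential energy, then
\[
\cH(f_i)=\cH(f_i-g_i)+K(g_i)+W(g_i)+\int_{A_i}\rho_i\,U_i\,dx .
\]
By the choice of $A_i$, dominated convergence gives the limit of the last
integral. The term $W(g_i)$ appears with a {\em plus} sign, so its weak
lower semicontinuity suffices. Hence we need neither tightness nor
compactness of the fields, and there are no cut-off radii to choose. Strong
convergence of the fields follows afterwards from the convergence of their
norms. The value of $k$ plays no role in this argument.

The paper is organized as follows. Section~2 contains the a-priori
estimates and the scaling law for the minimal energy. The compactness
theorem is proved in Section~3. In Section~4 we identify the minimizers as
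spherically symmetric steady states. The scaling law gives the Lagrange
multiplier explicitly, which shortens this part as well. Stability is
proved in Section~5, which can be read directly after Section~3. Section~6
treats the Plummer sphere. Theorems~1--7 are numbered as in the revised
version of \cite{GR}, and each contains its counterpart there. No result of
\cite{G} or \cite{GR} is used.

We close with a comparison to earlier work. Related minimization problems
were treated by {\sc Rein} \cite{R1}, who reduces them to problems for
$\rho$ when $k<3/2$, by {\sc S\'anchez} and {\sc Soler} \cite{SS}, and by
{\sc Lemou, M\'ehats} and {\sc Rapha\"el} \cite{LMR1}, who use the
concentration-compactness principle \cite{Lio}. {\sc Burchard} and
{\sc Guo} \cite{BG} deduce the compactness of a sequence from that of its
rearrangements. The deeper theory in \cite{LMR2} also covers steady states
which are not global minimizers. Using the remainder $f_i-g_i$ as a
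competitor is {\sc Lieb}'s method of the missing mass \cite{Li}. Its
original form requires pointwise convergence of the sequence itself, which
is not available here a priori. Closest to our argument is the version of
{\sc Frank} and {\sc Lieb} \cite{FL} for the liquid drop model, where one
cuts along suitably selected spheres and shows that the interaction of the
two pieces tends to zero. The cut along $A_i$ appears to be new. The
auxiliary tools are known. Lemma~\ref{pot} is {\sc Hedberg}'s argument
\cite{He} with a Morrey norm as in \cite{Ad}, and such inequalities are
used to produce nonzero weak limits in \cite{PP}. Relating ground states
to a scale invariant quotient goes back to \cite{We}; for the present
system see \cite{DSS,LMR1}. The estimate for $\rho$, the scaling law, the
use of rearrangement for symmetry, the regularity bootstrap and the passage
from compactness to stability follow \cite{GR} in outline.

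\section{Preliminaries}

Throughout we make the following

\smallskip\noindent
{\bf Assumptions on $Q$.} The function $Q\in C^1([0,\infty[)$ is convex,
$Q(0)=0$, and one of the following holds:
\begin{itemize}
\item[(Qa)] $Q(s)\ge c\,(s+s^{1+1/k})$ for all $s\ge0$, where $c>0$ and
$0<k<7/2$;
\item[(Qb)] $Q(s)=s^{9/7}$, in which case $k:=7/2$.
\end{itemize}
We put $p:=1+1/k$ and $n:=k+3/2$. In both cases
$s^p+s^{9/7}\le C\,Q(s)$. The letter $C$ stands for positive constants
which may differ from place to place and never depend on the index of a
sequence. For $f=f(x,v)$ let
\[
\rho_f:=\int f\,dv,\qquad U_f:=-\rho_f*\frac1{|\cdot|},\qquad
\cC(f):=\iint Q(f)\,dv\,dx,
\]
\[
K(f):=\frac12\iint|v|^2f\,dv\,dx,\qquad
W(f):=-\frac12\int\rho_f\,U_f\,dx,\qquad \cH:=K-W .
\]
We abbreviate $\rho_i:=\rho_{f_i}$ and $U_i:=U_{f_i}$. Let $\cX$ be the
set of measurable $f\ge0$ with $\cC(f)+K(f)<\infty$, and for $M>0$ let
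\[
\cF_M:=\{f\in\cX\mid\cC(f)=M\},\qquad h_M:=\inf_{\cF_M}\cH .
\]
Under (Qa) the set $\cF_M$ is bounded in $L^1(\R^6)$.

We first estimate the potential. The ball with center $a$ and radius $r$
is denoted by $B_r(a)$.

\begin{lemma}\label{pot}
Let $0\le\rho\in L^{6/5}(\R^3)$, $U:=-\rho*|\cdot|^{-1}$, and
\[
[\rho]:=\sup_{a\in\R^3,\ r>0}\ r^{-1/2}\int_{B_r(a)}\rho\,dx .
\]
Then
$\|U\|_6\le C\,[\rho]^{4/5}\|\rho\|_{6/5}^{1/5}\le C\,\|\rho\|_{6/5}$.
\end{lemma}

\prf H\"older's inequality gives $[\rho]\le C\|\rho\|_{6/5}$. Assume
$\rho\neq0$, and let $N(x)$ be the supremum of the averages of $\rho$ over
the balls centered at $x$. For every $R>0$,
\[
|U(x)|=\int_0^\infty\frac1{r^2}\int_{B_r(x)}\rho\,dy\,dr
\le C R^2N(x)+2R^{-1/2}[\rho].
\]
The choice $R=([\rho]/N(x))^{2/5}$ yields $|U|\le C[\rho]^{4/5}N^{1/5}$.
Now apply the Hardy-Littlewood maximal inequality
$\|N\|_{6/5}\le C\|\rho\|_{6/5}$, cf.\ \cite[Ch.~I]{St}. \prfe

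For $\rho\in C_c^\infty(\R^3)$ an integration by parts gives
$\|\nabla U\|_2^2=-4\pi\int\rho\,U$. By Lemma~\ref{pot} and density this
holds for all $\rho\in L^{6/5}$, of either sign, and
$\rho\mapsto(U,\nabla U)$ is a bounded linear map from $L^{6/5}$ to
$L^6\times L^2$. In particular, if $\rho_f,\rho_g\in L^{6/5}$, then
\begin{equation}\label{quad}
W(f)=\frac1{8\pi}\|\nabla U_f\|_2^2,\qquad
W(f-g)=W(f)+W(g)+\int\rho_g\,U_f\,dx .
\end{equation}

\begin{lemma}\label{dens}
\begin{itemize}
\item[{\rm(a)}] For $f\in\cX$,
\[
\int\bigl(\rho_f^{6/5}+\rho_f^{1+1/n}\bigr)\,dx\le C\,(\cC(f)+K(f)).
\]
\item[{\rm(b)}] Let $(f_i)\subset\cX$ with $\cC(f_i)+K(f_i)$ bounded and
$f_i\wto f_0$ in $L^p(\R^6)$. Then $f_0\in\cX$, $\rho_i\wto\rho_0$ in
$L^{6/5}$, $\nabla U_i\wto\nabla U_0$ in $L^2$, and
\[
J(f_0)\le\liminf_{i\to\infty}J(f_i)\quad\mbox{for } J=\cC,\ K,\ W .
\]
Along a subsequence, $U_i\to U_0$ a.e.
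\end{itemize}
\end{lemma}

\prf (a) For $\kappa\in\{k,7/2\}$ put
$e(x):=\int(f^{1+1/\kappa}+|v|^2f)\,dv$. Treating $|v|\le V$ and $|v|>V$
separately we find
\[
\rho_f\le C\,V^{3/(\kappa+1)}e^{\kappa/(\kappa+1)}+V^{-2}e .
\]
With $V=e^{1/(2\kappa+5)}$ this becomes
$\rho_f^{(2\kappa+5)/(2\kappa+3)}\le Ce$, which we integrate in $x$.

(b) On the nonnegative functions in $L^p$ the functionals $\cC$ and $K$
are convex and, by Fatou's lemma, lower semicontinuous. Hence they are
weakly lower semicontinuous, and $f_0\in\cX$. For $\chi\in C_c(\R^3)$ we
have $\int\chi\,(\rho_i-\rho_0)\to0$, because the velocities $|v|>V$
contribute at most $CV^{-2}$ and the contribution of the others tends to
zero. By (a), $\rho_i\wto\rho_0$ in $L^{6/5}$. Thus $U_i\wto U_0$ in
$L^6$ and $\nabla U_i\wto\nabla U_0$ in $L^2$, which gives the assertion on
$W$. By Rellich's theorem, $U_i\to U_0$ in $L^2_{\rm loc}$, and so a.e.\
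along a subsequence. \prfe

Scaling determines how $h_M$ depends on $M$. It also determines the limit
of $W$ along minimizing sequences.

\begin{lemma}\label{scal}
There is a constant $\gamma>0$, depending only on $Q$, such that
$h_M=-\gamma M^{7/3}$ for all $M>0$. In particular,
\begin{equation}\label{sharp}
\cH(f)\ge-\gamma\,\cC(f)^{7/3},\qquad f\in\cX .
\end{equation}
Along every minimizing sequence in $\cF_M$ we have $K(f_i)\to|h_M|$ and
$W(f_i)\to2|h_M|$. Every minimizer satisfies $W(f_0)=2|h_M|$.
\end{lemma}

\prf Let $0\ne f\in\cX$. Replacing $f$ by $f(ax,bv)$ with $a,b>0$
multiplies $\cC$, $K$, $W$ by $a^{-3}b^{-3}$, $a^{-3}b^{-5}$,
$a^{-5}b^{-6}$, respectively. In this way $\cC$ and $K$ can be given
arbitrary positive values, while the quotient
\[
q(f):=\frac{W(f)}{2K(f)^{1/2}\,\cC(f)^{7/6}}>0
\]
does not change. Normalizing $\cC=K=1$ we see from Lemmas~\ref{pot}
and~\ref{dens}\,(a) that $\gamma:=\sup q^2$ is finite. By the definition
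of $\gamma$,
\begin{equation}\label{square}
\cH(f)+\gamma\,\cC(f)^{7/3}\ge
\bigl(K(f)^{1/2}-\gamma^{1/2}\cC(f)^{7/6}\bigr)^2 .
\end{equation}
A sequence with $q^2\to\gamma$, rescaled so that $\cC=M$ and
$K=\gamma M^{7/3}$, has $\cH\to-\gamma M^{7/3}$. Hence
$h_M=-\gamma M^{7/3}$. The remaining assertions follow from
(\ref{square}) and $W=K-\cH$. \prfe

\section{Existence of minimizers}

The two lemmas of this section hold under either (Qa) or (Qb). The first
one will provide a nonzero weak limit.

\begin{lemma}\label{ball}
For every minimizing sequence $(f_i)\subset\cF_M$ there are $\epsilon>0$,
points $a_i\in\R^3$ and radii $r_i>0$ such that
\[
\int_{B_{r_i}(a_i)}\rho_i\,dx\ge\epsilon\,r_i^{1/2}\quad\mbox{for all } i.
\]
\end{lemma}

\prf By Lemmas~\ref{dens}\,(a) and~\ref{scal}, $\|\rho_i\|_{6/5}$ is bounded
and $W(f_i)$ is bounded away from zero. By Lemma~\ref{pot},
$2W(f_i)\le\|\rho_i\|_{6/5}\|U_i\|_6\le C[\rho_i]^{4/5}$. \prfe

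The second lemma is the main step.

\begin{lemma}\label{key}
Let $(f_i)\subset\cF_M$ be a minimizing sequence with $f_i\wto f_0\ne0$
in $L^p(\R^6)$. Then $f_0\in\cF_M$, $\cH(f_0)=h_M$, and
$\nabla U_i\to\nabla U_0$ strongly in $L^2(\R^3)$.
\end{lemma}

\prf By Lemmas~\ref{dens}\,(b) and~\ref{scal}, $f_0\in\cX$ and
$m:=\cC(f_0)\in\,]0,M]$. To prove that $f_0$ is a minimizer we may pass to
a subsequence with $U_i\to U_0$ a.e. Define
\[
A_i:=\{x\in\R^3\mid|U_i(x)|\le2|U_0(x)|\},\qquad
g_i(x,v):=\ind_{A_i}(x)f_i(x,v).
\]
Since $f_0\ne0$, we have $|U_0|>0$ everywhere, and so $\ind_{A_i}\to1$
a.e. By dominated convergence, $\ind_{A_i}U_i\to U_0$ strongly in
$L^6(\R^3)$, and $\ind_{A_i}\chi\to\chi$ strongly in $L^{p'}(\R^6)$ for
each $\chi$ in that space. Since $\rho_i\wto\rho_0$ in $L^{6/5}$ and
$f_i\wto f_0$ in $L^p$, it follows that
\begin{equation}\label{limits}
\int_{A_i}\rho_i\,U_i\,dx\to\int\rho_0\,U_0\,dx=-2W(f_0),\qquad
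g_i\wto f_0\ \mbox{ in } L^p .
\end{equation}
By (\ref{quad}) and the linearity of $K$,
\begin{equation}\label{cut}
\cH(f_i)=\cH(f_i-g_i)+K(g_i)+W(g_i)+\int_{A_i}\rho_i\,U_i\,dx .
\end{equation}
We have $f_i-g_i\in\cX$ and $\cC(f_i-g_i)=M-\cC(g_i)$. By (\ref{sharp})
the first term on the right is therefore at least
$-\gamma\,(M-\cC(g_i))^{7/3}$, which is a continuous, increasing function
of $\cC(g_i)\in[0,M]$. We take the lower limit in (\ref{cut}), using
(\ref{limits}) and Lemma~\ref{dens}\,(b) for the sequence $(g_i)$. With one
more application of (\ref{sharp}) we obtain
\[
-\gamma M^{7/3}\ \ge\ -\gamma\,(M-m)^{7/3}+\cH(f_0)\ \ge\
-\gamma\,\bigl[(M-m)^{7/3}+m^{7/3}\bigr].
\]
For $0<m<M$ the bracket is smaller than $M^{7/3}$. Hence $m=M$ and
$\cH(f_0)=h_M$.

For the full sequence Lemma~\ref{scal} now gives
$W(f_i)\to2|h_M|=W(f_0)$. Thus $\nabla U_i\wto\nabla U_0$ in $L^2$ with
convergence of the norms, and the convergence is strong. \prfe

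For $a\in\R^3$ let $T^af(x,v):=f(x+a,v)$. These shifts preserve $\cC$,
$K$ and $W$.

\begin{theorem}\label{exist}
Assume {\rm(Qa)}, let $M>0$, and let $(f_i)\subset\cF_M$ be a minimizing
sequence of $\cH$. Then there are $a_i\in\R^3$ and $f_0\in\cF_M$ with
$\cH(f_0)=h_M$ such that, along a subsequence,
\[
T^{a_i}f_i\wto f_0\ \mbox{ in } L^{1+1/k}(\R^6),\qquad
\nabla U_{T^{a_i}f_i}\to\nabla U_0\ \mbox{ in } L^2(\R^3).
\]
\end{theorem}

\prf Take $a_i$ and $r_i$ from Lemma~\ref{ball}. Since $(\rho_i)$ is
bounded in $L^1$ and in $L^{1+1/n}$,
\[
\epsilon\,r_i^{1/2}\le\int_{B_{r_i}(a_i)}\rho_i\,dx
\le C\min\bigl\{1,\,r_i^{3/(n+1)}\bigr\}.
\]
As $3/(n+1)>1/2$, there is an $R>0$ with $1/R\le r_i\le R$ for all $i$.
So each $T^{a_i}f_i$ has mass at least $\epsilon R^{-1/2}$ over $B_R(0)$.
A subsequence converges weakly in $L^p$, and by Lemma~\ref{dens}\,(b) its
limit $f_0$ has the same property. Thus $f_0\ne0$, and Lemma~\ref{key}
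applies. \prfe

\section{Properties of minimizers}

Let $f_0\in\cF_M$ be a minimizer, and put
\[
E:=\frac12|v|^2+U_0(x),\qquad d(f,f_0):=\iint E\,(f-f_0)\,dv\,dx .
\]
By (\ref{quad}),
\begin{equation}\label{expand}
\cH(f)=h_M+d(f,f_0)-W(f-f_0),\qquad f\in\cX .
\end{equation}
Since (\ref{sharp}) holds without a constraint and is an equality at
$f_0$, we can find the Euler-Lagrange equation by varying along straight
lines. We define
\[
\lambda_0:=\frac{7h_M}{3M}<0,\qquad E_0:=\lambda_0Q'(0)\le0,
\]
\[
\phi(\eta):=\begin{cases}
\inf\{s\ge0\mid Q'(s)=\eta/\lambda_0\},&\eta<E_0,\\
0,&\eta\ge E_0 .
\end{cases}
\]
These objects depend only on $Q$ and $M$. The function $Q'$ is continuous
and nondecreasing with $Q'(s)\ge Q(s)/s\ge s^{1/k}/C$. Hence $\phi$ is well
defined and nonincreasing, and
\begin{equation}\label{growth}
0\le\phi(\eta)\le C\,(-\eta)_+^k .
\end{equation}
Under (Qa) we have $Q'(0)>0$ and so $E_0<0$.

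\begin{theorem}\label{EL}
Assume {\rm(Qa)} or {\rm(Qb)}. Every minimizer $f_0\in\cF_M$ satisfies
$f_0=\phi(E)$ a.e., and is thus a steady state of the Vlasov-Poisson
system. Moreover,
\[
\lambda_0=\frac{\iint E\,f_0\,dv\,dx}{\iint Q'(f_0)\,f_0\,dv\,dx}.
\]
\end{theorem}

\prf Let $f\in\cX$ and $0\le t\le1$. We apply (\ref{expand}) and
(\ref{sharp}) to $f_0+t(f-f_0)$ and use the convexity of $\cC$:
\[
h_M+t\,d(f,f_0)-t^2\,W(f-f_0)\ge-\gamma\,\bigl(M+t\,(\cC(f)-M)\bigr)^{7/3}.
\]
The two sides agree at $t=0$. Comparing their derivatives there we get
$d(f,f_0)\ge\lambda_0(\cC(f)-M)$. In other words, $f_0$ minimizes
$\iint(Ef-\lambda_0Q(f))$ over $\cX$. Now take $f$ equal to a rational
number $s\ge0$ on an arbitrary bounded measurable set, and equal to $f_0$
elsewhere. It follows that for a.e.\ $(x,v)$ the number $f_0(x,v)$
minimizes the convex function
\[
[0,\infty[\ \ni s\mapsto E(x,v)\,s-\lambda_0Q(s).
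\]
Its derivative at $s=0$ is $E-E_0$. Thus $f_0=0$ where $E>E_0$, and
$Q'(f_0)=E/\lambda_0$ where $E<E_0$. Since $Q'$ is monotone, the latter
equation has $\phi(E)$ as its only solution for all but countably many
values of $E$. Each level set of $E$ has measure zero, since for fixed $x$
it is contained in a sphere. Hence $f_0=\phi(E)$ a.e. The formula for
$\lambda_0$ follows by integrating $Ef_0=\lambda_0Q'(f_0)f_0$. \prfe

The next theorem is not used in the proof of Theorem~\ref{stab}. It relies
on two classical inequalities. The first is the rearrangement inequality
of Riesz with Lieb's description of the equality case
\cite[Thms.~3.7, 3.9]{LL}: passing from $0\le\rho\in L^{6/5}(\R^3)$ to its
symmetric decreasing rearrangement $\rho^*$ strictly increases
$\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$, unless $\rho$ is a translate of
$\rho^*$. The second is the Hardy-Littlewood-Sobolev inequality
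\cite[Thm.~4.3]{LL}: convolution with $|\cdot|^{-1}$ maps $L^q(\R^3)$ into
$L^r(\R^3)$ if $1<q<3/2$ and $1/r=1/q-2/3$.

\begin{theorem}\label{reg}
Let $f_0\in\cF_M$ be a minimizer.
\begin{itemize}
\item[{\rm(a)}] After a shift in $x$ we have $\rho_0=\rho_0^*$, and $f_0$
is spherically symmetric.
\item[{\rm(b)}] Under {\rm(Qa)}, $f_0$ has compact support,
$\rho_0\in C^1_c(\R^3)$, $U_0\in C^2_b(\R^3)$, and $U_0(x)\to0$ as
$|x|\to\infty$.
\item[{\rm(c)}] If $Q(s)=s+s^{1+1/k}$ with $0<k<7/2$, then every minimizer
in $\cF_M$ is a shift of $f_0$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} In \cite{GR} part (b) is stated under a growth
condition on $\phi$, which holds automatically by (\ref{growth}). Part (c)
is stated there with at most two minimizers up to shifts.

\medskip\noindent{\bf Proof of Theorem~\ref{reg}.} Let $u:=-U_0$. By
Theorem~\ref{EL}, $\rho_0=\psi(u)$, where
\begin{equation}\label{psi}
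\psi(s):=\int\phi\bigl(\tfrac12|v|^2-s\bigr)\,dv
=4\pi\sqrt2\int_{-s}^0\phi(\eta)\sqrt{\eta+s}\,d\eta,\qquad s\ge0 .
\end{equation}
This function is nondecreasing, and $\psi(s)\le Cs^n$ by (\ref{growth}).
It is $C^1$, because $\phi$ is locally bounded and the derivative of the
square root is locally integrable.

(a) Put $g(x,v):=\phi(\frac12|v|^2-u^*(x))$. Since $u$ and $u^*$ are
equimeasurable, $\cC(g)=M$ and $K(g)=K(f_0)$. Moreover,
$\rho_g=\psi(u^*)=\rho_0^*$ a.e. As $f_0$ is a minimizer,
$W(g)\le W(f_0)$. So $\rho_0$ is a translate of $\rho_0^*$, and $U_0$ and
$f_0=\phi(E)$ inherit the symmetry.

(b) Suppose that $\rho_0\in L^q$ with $6/5\le q<3/2$. Since
$\rho_0\le Cu^n$, we get $\rho_0\in L^{\tilde q}$ with
\[
\frac1{\tilde q}=n\Bigl(\frac1q-\frac23\Bigr)\le\frac1q-\frac{5-n}6 .
\]
As $n<5$, finitely many such steps and interpolation give $\rho_0\in L^q$
for all $q\in[6/5,3/2[$. One more step, with $q$ close to $3/2$, gives
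$\rho_0\in L^{6/5}\cap L^2$. Since $|\cdot|^{-1}\in L^6+L^2$, the potential
$U_0$ is continuous and tends to zero at infinity. Because $E_0<0$, the
support of $f_0=\phi(E)$ is compact. From $\rho_0=\psi(u)$ we now obtain in
turn $\rho_0\in C_c$, $U_0\in C^1_b$, $\rho_0\in C^1_c$ and $U_0\in C^2_b$.

(c) Here $\phi(\eta)$ is a multiple of $(E_0-\eta)_+^k$. For a minimizer
centered at the origin, the radial function $y:=E_0-U_0$ solves
$\Delta y=-c\,y_+^n$ by (\ref{psi}), that is,
\[
y(r)=y(0)-c\int_0^r s\,(1-s/r)\,y_+(s)^n\,ds .
\]
The constants $c>0$ and $y(\infty)=E_0<0$ are the same for all minimizers,
and $y(0)>0$ since $\rho_0\ne0$. Given two such functions $y_1,y_2$, let
$\alpha:=y_2(0)/y_1(0)$. Then $\alpha\,y_1(\alpha^{(n-1)/2}r)$ solves the
same integral equation as $y_2(r)$, so the two agree by Gronwall's lemma.
Letting $r\to\infty$ we find $\alpha=1$. Thus the potentials agree, and by
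Theorem~\ref{EL} so do the minimizers. \prfe

\section{Dynamical stability}

We use the global existence theorem of \cite{Pf,Sch}, see also
\cite[Ch.~1]{R2}. Every nonnegative $f(0)\in C^1_c(\R^6)$ launches a unique
global classical solution $t\mapsto f(t)$ of the Vlasov-Poisson system. Its
support is bounded on bounded time intervals, and it conserves $\cH$ and
$\cC$. In particular, $\rho_{f(t)}\in L^{6/5}$ and
$\nabla U_{f(t)}\in L^2$ depend continuously on $t$.

Let $\cM_M$ be the set of minimizers in $\cF_M$. As in \cite{GR}, the
deviation of $f\in\cF_M$ from $f_0\in\cM_M$ is measured by
\[
D(f,f_0):=d(f,f_0)+\frac1{8\pi}\|\nabla U_f-\nabla U_{f_0}\|_2^2 .
\]
By (\ref{expand}) we have $d(f,f_0)\ge0$ and
\begin{equation}\label{D}
D(f,f_0)=\bigl(\cH(f)-h_M\bigr)+2W(f-f_0).
\end{equation}
Both terms on the right are nonnegative, and the first one is conserved.

\begin{theorem}\label{stab}
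Assume {\rm(Qa)}, and consider solutions with
$f(0)\in C^1_c(\R^6)\cap\cF_M$.
\begin{itemize}
\item[{\rm(a)}] For each $\epsilon>0$ there is $\delta>0$ such that
\[
\inf_{g\in\cM_M}D(f(0),g)<\delta\quad\Longrightarrow\quad
\inf_{g\in\cM_M}D(f(t),g)<\epsilon\ \mbox{ for all } t\ge0 .
\]
\item[{\rm(b)}] Let $f_0\in\cM_M$ and $O:=\{T^af_0\mid a\in\R^3\}$, and
suppose that $f_0$ is isolated in the sense that
\[
\inf\bigl\{\|\nabla U_{f_0}-\nabla U_g\|_2\mid g\in\cM_M\setminus O\bigr\}>0 .
\]
Then for each $\epsilon>0$ there is $\delta>0$ such that
\[
D(f(0),f_0)<\delta\quad\Longrightarrow\quad
\inf_{a\in\R^3}D(f(t),T^af_0)<\epsilon\ \mbox{ for all } t\ge0 .
\]
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} For the polytropes in Theorem~\ref{reg}\,(c) the set
$\cM_M\setminus O$ is empty, so part (b) applies to them.

\medskip\noindent{\bf Proof of Theorem~\ref{stab}.} For each $\eta>0$ there
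is $\delta\in\,]0,\eta]$ such that
\begin{equation}\label{near}
f\in\cF_M,\quad\cH(f)<h_M+\delta\quad\Longrightarrow\quad
\inf_{g\in\cM_M}W(f-g)<\eta .
\end{equation}
Otherwise this infimum would be at least $\eta$ along some minimizing
sequence $(f_i)$. But Theorem~\ref{exist} gives a minimizer $g$ and a
subsequence with $W(f_i-T^{-a_i}g)=W(T^{a_i}f_i-g)\to0$, and
$T^{-a_i}g\in\cM_M$.

(a) Take $\eta\le\epsilon/3$ and the corresponding $\delta$. By (\ref{D})
and the conservation laws, $f(t)\in\cF_M$ and $\cH(f(t))<h_M+\delta$ for
all $t\ge0$. By (\ref{near}) there is $g_t\in\cM_M$ with
$W(f(t)-g_t)<\eta$, and any such $g_t$ satisfies
$D(f(t),g_t)<3\eta\le\epsilon$.

(b) The sets $O$ and $O':=\cM_M\setminus O$ are invariant under shifts. By
assumption they therefore have a distance $\sigma\in\,]0,\infty]$ with
respect to the seminorm $W^{1/2}$. In (a) we require in addition that
$2\eta^{1/2}<\sigma$. Let $I$ be the set of $t\ge0$ such that
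$W(f(t)-g)<\eta$ for some $g\in O$, and define $I'$ in the same way with
$O'$. These sets are open in $[0,\infty[$ and disjoint, and they cover
$[0,\infty[$ by the proof of (a). By (\ref{D}), $0\in I$. Hence
$I=[0,\infty[$, and $g_t$ can always be taken from $O$. \prfe

\section{The limiting case $k=7/2$}

We now assume (Qb). Then $\cC$, $K$ and $W$ are also invariant under
\[
S_\lambda f(x,v):=\lambda^{-7}f(\lambda^{-4}x,\lambda v),\qquad\lambda>0 .
\]
The radii in Lemma~\ref{ball} may now tend to zero or infinity, but they
can be scaled to one.

\begin{theorem}\label{existP}
Let $M>0$, and let $(f_i)\subset\cF_M$ be a minimizing sequence of $\cH$.
Then there are $a_i\in\R^3$, $\lambda_i>0$ and a minimizer $f_0\in\cF_M$
such that, along a subsequence, the functions
\[
\tilde f_i(x,v):=\lambda_i^{-7}f_i(\lambda_i^{-4}x+a_i,\lambda_iv)
\]
satisfy $\tilde f_i\wto f_0$ in $L^{9/7}(\R^6)$ and
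$\nabla U_{\tilde f_i}\to\nabla U_0$ in $L^2(\R^3)$.
\end{theorem}

\prf Take $a_i$ and $r_i$ from Lemma~\ref{ball}, and let
$\lambda_i:=r_i^{-1/4}$. Then $(\tilde f_i)$ is a minimizing sequence, and
$\rho_{\tilde f_i}(x)=r_i^{5/2}\rho_i(r_ix+a_i)$ has mass at least
$\epsilon$ in $B_1(0)$. By Lemma~\ref{dens}\,(b) a subsequence has a nonzero
weak limit, and Lemma~\ref{key} applies. \prfe

The minimizers can be computed with the classical Emden-Fowler
substitution.

\begin{theorem}\label{plummer}
Every minimizer $f_0\in\cF_M$ is a steady state of the form
$f_0=\bigl(7E/(9\lambda_0)\bigr)_+^{7/2}$, and it is spherically symmetric
about some point. After a shift and a scaling,
\[
U_0(x)=-c_0\,(1+|x|^2)^{-1/2},\qquad
\rho_0(x)=\frac{3c_0}{4\pi}\,(1+|x|^2)^{-5/2},
\]
where $c_0>0$ depends only on $M$. In particular,
$\cM_M=\{T^aS_\lambda f_0\mid a\in\R^3,\ \lambda>0\}$.
\end{theorem}

\prf The first sentence follows from Theorems~\ref{EL} and~\ref{reg}\,(a).
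By (\ref{psi}), $u:=-U_0>0$ satisfies $-\Delta u=4\pi\rho_0=c\,u^5$ with
$c>0$ depending only on $M$. After a shift $\rho_0=\rho_0^*$, so $\rho_0$ is
locally bounded and $u$ is $C^1$ away from the origin. Hence $u=u(r)$ is a
$C^2$ solution of $(r^2u')'=-c\,r^2u^5$ for $r>0$. The function
$w(t):=e^{t/2}u(e^t)$ solves $w''=w/4-c\,w^5$, so that
\[
(w')^2-\frac14w^2+\frac c3w^6
\]
is constant. This constant is zero, because
\[
\int_{\R}\bigl(w^6+(w'-w/2)^2\bigr)\,dt
=\int_0^\infty\bigl(u^6+(u')^2\bigr)\,r^2\,dr<\infty
\]
forces $(w,w')\to0$ along some sequence $t_j\to\infty$. For $z:=w^{-2}$
these two relations give $z''=z$ and $z^2-(z')^2=4c/3$. Thus
$z=\alpha e^t+\beta e^{-t}$ with $\alpha,\beta>0$ and $\alpha\beta=c/3$,
which means that
\[
u(r)=c_0\Bigl(\frac{r_0}{r_0^2+r^2}\Bigr)^{1/2},\qquad
c_0:=(3/c)^{1/4},\quad r_0:=(\beta/\alpha)^{1/2}.
\]
The scaling $S_\lambda$ turns $u(r)$ into $\lambda^{-2}u(\lambda^{-4}r)$,
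and hence $r_0$ into $\lambda^4r_0$. So we can achieve $r_0=1$. The last
assertion follows since, by Theorem~\ref{EL}, a minimizer is determined by
its potential. \prfe

\begin{theorem}\label{stabP}
Let $f_0\in\cF_M$ be a minimizer. For each $\epsilon>0$ there is $\delta>0$
such that for all solutions with $f(0)\in C^1_c(\R^6)\cap\cF_M$,
\[
D(f(0),f_0)<\delta\quad\Longrightarrow\quad
\inf_{a\in\R^3,\ \lambda>0}D(f(t),T^aS_\lambda f_0)<\epsilon
\ \mbox{ for all } t\ge0 .
\]
\end{theorem}

\prf Shifts and scalings are linear and preserve $W$ and $\cM_M$. Therefore
Theorem~\ref{existP} implies (\ref{near}), and the proof of
Theorem~\ref{stab}\,(a) applies without change. By Theorem~\ref{plummer} the
infimum over $\cM_M$ is the one stated. \prfe

\end{document}
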